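# Categorical Bernstein Operators and Tautological Bundles on Hilbert Schemes of Surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the derived McKay correspondence for the Hilbert scheme of points on a surface turns the tensor product with the universal ideal sheaf into a categorical Bernstein operator. The same operator describes the addition of a point. Comparing these two roles gives a reciprocity between the Hilbert schemes of $n$ and of $k$ points. For surfaces with $p_g=0$, we deduce the cohomology of every tensor product of $k$ tautological bundles in the sharp range $n\ge k+q$. For arbitrary projective surfaces, we compute it in a range of degrees that grows with $n$, and prove that the generating series of the individual cohomology groups is rational.

## 1. Introduction

A vector bundle $E$ on a smooth projective surface $S$ induces a tautological bundle $E^{[n]}$ on the Hilbert scheme $H_n$ of $n$ points. The problem of computing the cohomology of tensor products of these bundles goes back to Danila's work on Le Potier's strange duality. Danila treated a single factor [Da01] and the global sections of tensor powers [Da07]. Scala then used the derived McKay correspondence of Bridgeland–King–Reid and Haiman to treat two factors, as well as exterior powers for line bundles [Sc09]. For an arbitrary number of factors the problem has remained open, even on $\mathbb P^2$ with $n$ large. We solve it in the stable range (Theorem 1.3).

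Our method comes from the categorical Boson-Fermion correspondence, proposed by Cautis and Sussan [CS15] and proved by González [Go18]. There, Bernstein's vertex operators are lifted to complexes of induction and restriction functors, such as
$$\mathsf B_0^*=\big[\,\mathbf 1\to \mathsf P\mathsf Q\to \mathsf P^{(1^2)}\mathsf Q^{(2)}\to\mathsf P^{(1^3)}\mathsf Q^{(3)}\to\cdots\big].\tag{1.1}$$
We place this complex at a moving point of $S$.

### 1.1. Tautological bundles

Throughout, $S$ is a smooth connected projective complex surface, with $q=h^1(\mathcal O_S)$ and $p_g=h^2(\mathcal O_S)$. All functors are derived. Let $\mathcal Z_n\subset S\times H_n$ be the universal subscheme and $\mathcal I_n$ its ideal sheaf. Set
$$E^{[n]}=\mathrm{pr}_{H_n*}(E\otimes\mathcal O_{\mathcal Z_n}),\qquad E^{\langle n\rangle}=\mathrm{pr}_{H_n*}(E\otimes\mathcal I_n).$$
These fit into a distinguished triangle
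$$E^{\langle n\rangle}\to R\Gamma(S,E)\otimes\mathcal O_{H_n}\to E^{[n]}.\tag{1.2}$$
For a line bundle $A$ on $S$, the bundle $A^{\boxtimes n}$ descends to the symmetric product. Its pullback to $H_n$ is denoted $A_{(n)}$. We write $\mathcal I_n^{\boxtimes k}$ for the tensor product of the $k$ pullbacks of $\mathcal I_n$ to $S^k\times H_n$.

### 1.2. The Macdonald operator categorified

Let $\Phi_n:D^b(H_n)\to D^b_{\mathfrak S_n}(S^n)$ be the McKay equivalence. In Section 4 we define a geometric version $\mathsf B$ of (1.1) and state the following more precisely (Theorem 4.3).

**Theorem 1.1.** *There is an isomorphism $\Phi_n(\mathcal I_n\otimes F)\cong\mathsf B\,\Phi_n(F)$, natural in $F\in D^b(H_n)$.*

The operator $\mathsf B$ also describes the passage from $\mathcal I_k^{\boxtimes n}$ to $\mathcal I_{k+1}^{\boxtimes n}$. Its $k$-th power can therefore be read in two ways (Theorem 4.5).

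**Theorem 1.2 (reciprocity).** *For all $n,k\geq0$ there is an $\mathfrak S_n\times\mathfrak S_k$-equivariant isomorphism on $S^n\times S^k$,*
$$\Phi_n(\mathcal I_n^{\boxtimes k})\cong\Phi_k(\mathcal I_k^{\boxtimes n}).$$

This exchanges the number of points with the number of tensor factors. Questions about $k$ factors on all the $H_n$ become questions about the single variety $H_k$.

**Theorem 1.3.** *Let $E_1,\dots,E_k$ be vector bundles on $S$, with $k\ge1$. Put $\mathcal E_n=E_1^{[n]}\otimes\cdots\otimes E_k^{[n]}$, and consider the map induced by (1.2),*
$$\mathrm{ev}:H^*(H_n,\mathcal O)\otimes H^*(S,E_1)\otimes\cdots\otimes H^*(S,E_k)\to H^*(H_n,\mathcal E_n).$$

1. *If $p_g=0$ and $n\ge k+q$, then $\mathrm{ev}$ is an isomorphism.*
2. *For every $S$, the map $\mathrm{ev}$ is an isomorphism in degrees $i\le\max\{n-k-1,\ 2(n-k)-q\}$.*
3. *For every $S$ and every line bundle $A$, the series*
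$$(1-z)^{h^0(A)}(1-t^2z)^{h^2(A)}\sum_{n,i\ge0}h^i(H_n,A_{(n)}\otimes\mathcal E_n)\,t^iz^n$$
*is a polynomial.*

Here $H^*(H_n,\mathcal O)=\mathrm{Sym}^nH^*(S,\mathcal O_S)$. The map $\mathrm{ev}$ commutes with permutations of the factors. So if $p_g=q=0$, for example if $S$ is rational or Enriques, every Schur functor satisfies
$$H^*\big(H_n,\mathbb S_\lambda E^{[n]}\big)\cong\mathbb S_\lambda H^*(S,E)\qquad\text{for }|\lambda|\le n,\tag{1.3}$$
with the Koszul sign rule on the right. The bound in (1) is sharp for every $k$ and $q$ (Remark 6.2). Outside the ranges (1) and (2) we obtain a spectral sequence, but no closed formula.

The closest earlier work is [Sc09]. The case $F=\mathcal O$ of Theorem 1.1 is Scala's resolution of $\Phi_n(E^{[n]})$. Krug [Kr14] described the direct images of tensor products on the symmetric product and found the Euler characteristic for three factors. Scala [Sc15] studied symmetric powers for small $k$ or $n$. Symmetric powers for sufficiently positive line bundles are treated in [CLPS25, CP26]. We impose no positivity.

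In related work, Arbesfeld proved the Euler characteristic form of (1.3) for symmetric powers and line bundles [Ar21]. He also proved rationality of the series of Euler characteristics [Ar22], using an identity of Mellit for Macdonald polynomials. Theorem 1.2 is modelled on symmetries of this kind. Heisenberg functors on Hilbert schemes, and vertex operators built from them, originate with Cautis and Licata [CL11, CL12]. Krug [Kr18b] constructed Heisenberg functors for general varieties.

Section 2 recalls the geometry we need and explains the decategorified picture. Section 3 contains two homological lemmas. In Section 4 we define $\mathsf B$, state its two main properties, and derive reciprocity. The proofs of these properties occupy Section 5. Section 6 proves Theorem 1.3.

## 2. Hilbert Schemes and Vertex Operators

### 2.1. The McKay correspondence

Let $\mu:H_n\to S^{(n)}$ be the Hilbert–Chow morphism and $\delta\subset S^{(n)}$ the small diagonal. The *isospectral Hilbert scheme* is $X_n=(S^n\times_{S^{(n)}}H_n)_{\rm red}$, with projections
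$$S^n\xleftarrow{\ \sigma\ }X_n\xrightarrow{\ \rho\ }H_n .$$
Put $\mathcal P=\rho_*\mathcal O_{X_n}$.

**Theorem 2.1.**

1. ([Ha01]) *The map $\rho$ is finite and flat, and $\mathcal P^{\mathfrak S_n}=\mathcal O_{H_n}$.*
2. ([BKR01, Ha02]; see [Kr18a] for $\Psi_n$) *The functors $\Phi_n=\sigma_*\rho^*$ and $\Psi_n=(\rho_*\sigma^*-)^{\mathfrak S_n}$ are equivalences between $D^b(H_n)$ and $D^b_{\mathfrak S_n}(S^n)$, and $\Phi_n(\mathcal O)=\mathcal O$.*
3. ([Ha02]) *$R^i\mu_*(\mathcal P\otimes\mathcal O^{[n]})=0$ for $i>0$.*
4. ([Br77]) *The fibres of $\mu$ have dimension at most $n-1$, and $\mu^{-1}(\delta)$ has codimension $n-1$.*

Haiman works with the affine plane. His results pass to $S$ because they are local over $S^{(n)}$; see [Sc09].

The two equivalences have invertible kernels. They therefore remain equivalences after taking the product with a smooth projective parameter space, possibly carrying an action of another finite group. We use the same symbols in that setting.

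The functors $\Phi_n$ and $\Psi_n$ are not inverse to one another. The inverse of $\Psi_n$ is its right adjoint $\Theta=\sigma_*\rho^!$. Since $\rho_*\rho^!F=\mathcal P^\vee\otimes F$,
$$\text{the direct image of }\Theta(F)\text{ on }S^{(n)}\text{ is }\mu_*(\mathcal P^\vee\otimes F).\tag{2.1}$$

### 2.2. Nested Hilbert schemes

Let $H_{k,k+1}$ parametrize pairs $Z\subset Z'$ of subschemes of lengths $k$ and $k+1$. Denote the two projections by $\pi_-$ and $\pi_+$, and the support of $I_Z/I_{Z'}$ by $y$. This variety is smooth of dimension $2k+2$. The map $\pi=(y,\pi_-)$ identifies it with $\mathbb P(\mathcal I_k)\to S\times H_k$; see [EGL01]. On $S\times H_{k,k+1}$ there is an exact sequence
$$0\to\pi_+^*\mathcal I_{k+1}\to\pi_-^*\mathcal I_k\to\mathcal L\otimes\mathcal O_\Gamma\to0,\tag{2.2}$$
where $\mathcal L=\mathcal O(1)$ and $\Gamma$ is the graph of $y$. All three terms are flat over $H_{k,k+1}$.

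In his inductive proof of the $n!$ theorem [Ha01, §3], Haiman shows that $H_{k,k+1}\times_{H_k}X_k$ is reduced, and that its projection $g$ to $X_{k+1}$ satisfies $Rg_*\mathcal O=\mathcal O$. The projection formula and flat base change along $\rho$ then give a natural $\mathfrak S_k$-equivariant isomorphism
$$\Phi_{k+1}(F)\cong\Phi_k(\pi_*\pi_+^*F).\tag{2.3}$$
On the right, the last factor of $S^{k+1}$ is a parameter.

### 2.3. Connections with symmetric functions

This subsection is only motivation. For the affine plane with torus weights $t_1,t_2$, put $M=(1-t_1)(1-t_2)$. The fixed point indexed by a partition $\lambda$ corresponds under $\Phi_n$ to the Macdonald polynomial $\tilde H_\lambda$. By [GHT99], this polynomial is an eigenvector of
$$D_0=\sum_{j\ge0}(-1)^je_j[X]\,h_j[MX]^\perp ,$$
with eigenvalue $1-M\sum_{(a,b)\in\lambda}t_1^at_2^b$. That eigenvalue is the character of the derived fibre at the origin of the corresponding monomial ideal. At $M=1$, the operator $D_0$ is the Bernstein operator lifted by (1.1). Theorem 1.1 lifts the eigenvalue equation.

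## 3. Homological Algebra for Equivariant Complexes

Differentials raise degree. We write $\mathcal H^i$ for cohomology sheaves and $\mathcal H^i_Z$ for local cohomology sheaves. The first lemma plays the part that the intersection theorem plays in [BKR01].

**Lemma 3.1 (extension).** *Let a finite group $G$ act on a variety $Y$. Let $Z\subset Y$ be closed and invariant, with complement $j:U\to Y$. Suppose that $N,K\in D^b_G(Y)$ and $c\in\mathbb Z$ satisfy:*

1. *$\mathcal H^i_Z(N)=\mathcal H^i_Z(K)=0$ for $i<c$;*
2. *$\mathcal H^i(N)=0$ for $i\ge c$, and $\mathcal H^i(K)=0$ for $i\ge c-1$;*
3. *$\mathrm{Hom}_G(\mathcal H^{c-1}(N),\mathcal H^c_Z(K))=0$.*

*Then every isomorphism $N|_U\to K|_U$ extends to an isomorphism $N\to K$.*

*Proof.* Consider the triangle $R\underline\Gamma_ZK\to K\to j_*j^*K$. The obstruction to extending the morphism lies in $\mathrm{Hom}_G(N,R\underline\Gamma_ZK[1])$. The source lies in degrees $\le c-1$ and the target in degrees $\ge c-1$. So this is the group in (3), and an extension exists.

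Its cone $Q$ is supported on $Z$, so $Q=R\underline\Gamma_ZQ$. By (1), $Q$ lies in degrees $\ge c-1$. By (2), it lies in degrees $\le c-2$. Hence $Q=0$. ∎

For a complex $V$, let $\mathrm{Sym}^nV=(V^{\otimes n})^{\mathfrak S_n}$, with Koszul signs. Thus $\mathrm{Sym}^j(F[-1])=\Lambda^jF[-j]$ for a vector bundle $F$.

**Lemma 3.2.** *Let $V'\to V\to V''$ be a distinguished triangle of perfect complexes on a smooth projective variety. Then $\mathrm{Sym}^nV$ has a finite filtration with subquotients $\mathrm{Sym}^jV'\otimes\mathrm{Sym}^{n-j}V''$.*

*Proof.* Represent $V\to V''$ by a map of bounded complexes of vector bundles. After adding a contractible summand to $V$, it is termwise surjective with kernel $V'$. Filter the symmetric algebra of $V$ by the powers of the ideal generated by $V'$. ∎

## 4. A Categorical Reciprocity

### 4.1. Categorical Bernstein operators

For a smooth projective variety $T$, put $\mathsf D_n(T)=D^b_{\mathfrak S_n}(S^n\times T)$. Write $(x_1,\dots,x_n,y)$ for a point of $S^n\times S$. For $I\subset[n]=\{1,\dots,n\}$, let
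$$\Delta_I=\{x_i=y\text{ for all }i\in I\}\subset S^n\times S\times T.$$
The group $\mathfrak S_I$ fixes $\Delta_I$ pointwise.

**Definition 4.1.** Represent $M\in\mathsf D_n(T)$ by a bounded complex of equivariant sheaves flat over $S^n$, and pull it back to $S^n\times S\times T$. Set
$$\mathsf P^{(1^j)}\mathsf Q^{(j)}M=\bigoplus_{|I|=j}(M|_{\Delta_I})_{\mathfrak S_I}\otimes\det\mathbb C^I,$$
where the subscript denotes coinvariants. The *categorical Bernstein operator* $\mathsf B:\mathsf D_n(T)\to\mathsf D_n(S\times T)$ is the total complex
$$\mathsf BM=\big[\,M\to\mathsf P\mathsf QM\to\mathsf P^{(1^2)}\mathsf Q^{(2)}M\to\cdots\to\mathsf P^{(1^n)}\mathsf Q^{(n)}M\,\big],$$
with $M$ in degree $0$. The component of the differential from $I$ to $I\cup\{i\}$ is the natural quotient map tensored with $e_i\wedge-$.

The quotient maps form a commutative cube, so this is a complex. Restriction of flat sheaves and passage to coinvariants are exact, so $\mathsf B$ is well defined on the derived category. If $S$ is replaced by a point, one recovers (1.1).

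Let $\mathsf B^+M$ consist of the terms with $j\ge1$, the $j$-th placed in degree $j-1$. There is a triangle
$$\mathsf BM\to M\to\mathsf B^+M.\tag{4.1}$$

**Lemma 4.2.** *The functors $\mathsf B$ and $\mathsf B^+$ commute with integral functors in the variable $T$.*

*Proof.* For pullbacks and for tensor products with complexes on $T$, use a locally free resolution of $M$. The direct image along a projection $T'\times T\to T$ is computed by the Čech complex of a finite affine cover of $T'$. Its terms remain flat over $S^n$. Its formation commutes with restriction to $\Delta_I$ and with coinvariants. ∎

We now state the two properties of $\mathsf B$, whose proofs are deferred to Section 5.

**Theorem 4.3.** *For $F\in D^b(H_n\times T)$ there is a natural isomorphism $\mathsf B\,\Phi_n(F)\cong\Phi_n(\mathcal I_n\otimes F)$ in $\mathsf D_n(S\times T)$.*

**Theorem 4.4.** *Regard $\mathcal I_k^{\boxtimes n}$ as an object of $\mathsf D_n(H_k)$. Then $\mathsf B(\mathcal I_k^{\boxtimes n})\cong\pi_*\pi_+^*(\mathcal I_{k+1}^{\boxtimes n})$ in $\mathsf D_n(S\times H_k)$.*

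### 4.2. Reciprocity

Let $\Omega\subset S^n\times S^k$ be the open set where $x_i\ne y_a$ for all $i$ and $a$. The inclusions $\mathcal I\subset\mathcal O$ identify the restrictions to $\Omega$ of both $\Phi_n(\mathcal I_n^{\boxtimes k})$ and $\Phi_k(\mathcal I_k^{\boxtimes n})$ with $\mathcal O_\Omega$.

**Theorem 4.5.** *There is an isomorphism $\Phi_n(\mathcal I_n^{\boxtimes k})\cong\Phi_k(\mathcal I_k^{\boxtimes n})$ in $D^b_{\mathfrak S_n\times\mathfrak S_k}(S^n\times S^k)$ which is the identity on $\Omega$.*

*Proof.* Apply Theorem 4.3 $k$ times, starting from $\Phi_n(\mathcal O)=\mathcal O$. This gives
$$\Phi_n(\mathcal I_n^{\boxtimes k})\cong\mathsf B^k(\mathcal O_{S^n})\quad\text{in }\mathsf D_n(S^k).$$
On the other hand, (2.3), Theorem 4.4 and Lemma 4.2 give
$$\Phi_{k+1}(\mathcal I_{k+1}^{\boxtimes n})\cong\Phi_k\big(\mathsf B(\mathcal I_k^{\boxtimes n})\big)\cong\mathsf B\,\Phi_k(\mathcal I_k^{\boxtimes n}).$$
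Since $\mathcal I_0=\mathcal O_S$, induction shows that $\Phi_k(\mathcal I_k^{\boxtimes n})\cong\mathsf B^k(\mathcal O_{S^n})$ as well. So the two sides are isomorphic $\mathfrak S_n$-equivariantly.

Consequently $\Phi_n^{-1}\Phi_k(\mathcal I_k^{\boxtimes n})$ is the sheaf $\mathcal I_n^{\boxtimes k}$ with some $\mathfrak S_k$-linearization. By flatness over $H_n$, this sheaf is a nonzero ideal sheaf on the smooth connected projective variety $S^k\times H_n$. Its automorphisms are therefore scalars. Hence the linearization differs from the standard one by a character of $\mathfrak S_k$.

At a point of $\Omega$ with $y_1=\dots=y_k$, the group $\mathfrak S_k$ acts trivially on the fibres of both sides. So the character is trivial. Finally, the complement of $\Omega$ has codimension at least two. The isomorphism therefore restricts to a nonzero constant on $\Omega$, which we rescale to $1$. ∎

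**Corollary 4.6.** *Let $A$ be a line bundle and $E=E_1\boxtimes\cdots\boxtimes E_k$. Then*
$$R\Gamma\big(H_n,A_{(n)}\otimes E_1^{\langle n\rangle}\otimes\cdots\otimes E_k^{\langle n\rangle}\big)\cong R\Gamma\big(X_k,\sigma^*E\otimes\rho^*\mathrm{Sym}^nA^{\langle k\rangle}\big).$$

*Proof.* Tensor Theorem 4.5 with $A^{\boxtimes n}\boxtimes E$, apply $R\Gamma$, and take $\mathfrak S_n$-invariants. On both sides use the projection and Künneth formulas. On the left use also $\sigma^*A^{\boxtimes n}=\rho^*A_{(n)}$ and $\mathcal P^{\mathfrak S_n}=\mathcal O$. ∎

## 5. Properties of the Bernstein Complex

### 5.1. Proof of Theorem 4.3

We first evaluate $\mathsf B$ on the kernel of the identity functor,
$$\mathcal D=\bigoplus_{w\in\mathfrak S_n}\mathcal O_{\{x=wx'\}}\in\mathsf D_n(S^n).$$
Here $x'$ is the parameter. There is a second copy $\mathfrak S_n'$ of the symmetric group, acting on $x'$, for which $\mathcal D$ is also equivariant. Put
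$$C^j=\mathsf P^{(1^j)}\mathsf Q^{(j)}\mathcal D.$$
Since $\mathcal D$ is flat over the first factor, each $C^j$ is a sheaf. The projection forgetting $x'$ is finite on its support, and takes it to
$$\bigoplus_{|I|=j}\mathcal O_{\Delta_I}\otimes\mathbb C[\mathfrak S_I\backslash\mathfrak S_n]\otimes\det\mathbb C^I.\tag{5.1}$$
The group $\mathfrak S'_n$ acts by right translation on cosets. In particular, it acts trivially on $C^n$.

**Lemma 5.1.** *If $n\ge3$, then $\mathcal H^i(\mathsf B\mathcal D)=0$ for $i\ge n-1$.*

*Proof.* We use (5.1) on the open sets $V^n\times V$, with $V=\operatorname{Spec}R\subset S$ affine. These cover $S^n\times S$.

Let $\mathfrak d\subset R\otimes R$ be the ideal of the diagonal. As a module over the factor corresponding to $y$, we have $R\otimes R=R\oplus\mathfrak d$. Taking tensor products over this factor gives
$$\mathcal O(\Delta_I)=\bigoplus_{J\supset I}\mathfrak d^{\otimes([n]\setminus J)},$$
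compatibly with the restriction maps. The complex is thus the direct sum, over $J\subset[n]$, of the complexes $\mathfrak d^{\otimes([n]\setminus J)}\otimes_{\mathbb C}G_J$, where
$$G_J^j=\bigoplus_{I\subset J,\ |I|=j}\mathbb C[\mathfrak S_I\backslash\mathfrak S_n]\otimes\det\mathbb C^I.$$
The complex $G_J$ ends in degree $|J|$. Its last differential is surjective when $J\neq\emptyset$. So only $H^{n-1}(G_{[n]})$ remains to be considered.

A coset $\mathfrak S_Iw$ is determined by the injection $w^{-1}:[n]\setminus I\to[n]$. Such an injection is a placement of $n-|I|$ non-attacking rooks on an $n\times n$ board, and the differential removes one rook with alternating signs. Hence $H^{n-1}(G_{[n]})$ is the reduced $H_0$ of the graph whose vertices are the squares, two being adjacent when they share neither a row nor a column. For $n\ge3$ any two squares have a common neighbour, so this graph is connected. ∎

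Now regard $\mathcal O_{X_n}$ as an object of $\mathsf D_n(H_n)$. Let $\mathcal W=\mathcal Z_n\times_{H_n}X_n\subset S\times X_n$.

**Proposition 5.2.** *The complex $\mathsf B(\mathcal O_{X_n})$ is a sheaf, and the map $\mathsf B(\mathcal O_{X_n})\to\mathcal O_{S\times X_n}$ identifies it with the ideal of $\mathcal W$.*

*Proof.* The assertion is local in the analytic topology. By (4.1), it is equivalent to the existence of an isomorphism $\mathcal O_{\mathcal W}\cong\mathsf B^+(\mathcal O_{X_n})$ compatible with the maps from $\mathcal O_{S\times X_n}$. We use induction on $n$. The case $n=0$ is trivial, and for $n=1$ the complex is $[\mathcal O_{S\times S}\to\mathcal O_\Delta]$.

*Step 1: the case $n=2$.* Here $X_2$ is the blow-up of $S^2$ along the diagonal $\Delta$. Let $F$ be the exceptional divisor. We have
$$\mathsf B^+(\mathcal O_{X_2})=\big[\,\mathcal O_{X_2}\oplus\mathcal O_{X_2}\to(\mathcal O_{X_2}\otimes^L_{\mathcal O_{S^2}}\mathcal O_\Delta)_{\mathfrak S_2}\big],$$
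with the first two summands placed on $y=x_1$ and $y=x_2$.

Choose local coordinates $(u_1,u_2)$ for $x_1-x_2$, and a chart of $X_2$ on which $u_2=su_1$. The derived tensor product is a Koszul complex with anti-invariant generators $\xi_1,\xi_2$, where $d\xi_i=u_i$. Its homology is $\mathcal O_F\oplus\mathcal O_F\cdot(\xi_2-s\xi_1)$. The transposition acts trivially on $F$, so only the first summand survives in the coinvariants.

Thus $\mathsf B^+(\mathcal O_{X_2})$ is the sheaf of pairs of functions that agree modulo $u_1$. On the other hand, $\mathcal Z_2\cong X_2$, so locally $\mathcal O_{\mathcal W}=\mathcal O_{X_2}[u]/(u^2-u_1^2)$. Evaluation at $u=\pm u_1$ identifies this with the same sheaf of pairs.

From now on, $n\ge3$.

*Step 2: away from the small diagonal.* Take a point $(x,y,h)$ with $(x,h)\in X_n$, such that the $x_i$ are not all equal. Put $J=\{i:x_i=y\}$ and $m=|J|<n$. Only subsets $I\subset J$ contribute to $\mathsf B$ near this point.

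Separate $y$ from the remaining $x_i$ by disjoint analytic open sets. Then locally
$$H_n=H_m\times H_{n-m},\qquad X_n=X_m\times X_{n-m},\qquad\mathcal Z_n=\mathcal Z_m\times H_{n-m}.$$
So $\mathsf B(\mathcal O_{X_n})$ is locally $\mathsf B(\mathcal O_{X_m})\boxtimes\mathcal O_{X_{n-m}}$, and the assertion holds near the point by induction. We obtain a canonical isomorphism $\mathcal O_{\mathcal W}\cong\mathsf B^+(\mathcal O_{X_n})$ over the locus where the $x_i$ are not all equal.

*Step 3: passage to $S^n$.* Apply $\Theta$ in the variable $H_n$. Since $\Psi_n(\mathcal D)=\mathcal O_{X_n}$, we have $\Theta(\mathcal O_{X_n})=\mathcal D$. On $Y=S^n\times S\times S^n$, put
$$N=\Theta(\mathcal O_{\mathcal W}),\qquad K=\Theta\,\mathsf B^+(\mathcal O_{X_n})\cong\mathsf B^+\mathcal D=[C^1\to\cdots\to C^n],$$
where we used Lemma 4.2. Let $Z=\{x_1=\dots=x_n\}\subset Y$. Step 2 gives an isomorphism $N\cong K$ off $Z$. We check the hypotheses of Lemma 3.1 with $G=\mathfrak S_n\times\mathfrak S_n'$ and $c=n-1$.

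Both complexes are supported where $x'$ is a permutation of $x$ and $y$ is one of the $x_i$. This locus is finite over $S^{(n)}$, and its intersection with $Z$ is the preimage of $\delta$. So cohomology and local cohomology sheaves can be computed on $S^{(n)}$. By (2.1), $N$ becomes there
$$\mu_*(\mathcal P^\vee\otimes\mathcal P\otimes\mathcal O^{[n]}),\tag{5.2}$$
with $\mathfrak S'_n$ acting on $\mathcal P^\vee$.

*Hypothesis (1).* The bundle in (5.2) is locally free, and $\mu^{-1}(\delta)$ has codimension $n-1$ in the smooth variety $H_n$. Its local cohomology along $\mu^{-1}(\delta)$ thus lies in degrees $\ge n-1$. Applying $\mu_*$ gives the same bound for $N$.

The sheaf $C^j$ sits in degree $j-1$ of $K$. By (5.1), it is a sum of structure sheaves of smooth varieties in which $Z$ has codimension $2(n-j)$. It therefore contributes local cohomology only in degree $2n-j-1$. This degree is at least $n$ unless $j=n$. Hence
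$$\mathcal H^i_Z(K)=0\ \text{ for } i<n-1,\qquad\mathcal H^{n-1}_Z(K)=C^n.$$

*Hypothesis (2).* Lemma 5.1 gives $\mathcal H^i(K)=0$ for $i\ge n-2$.

By Theorem 2.1(4), the functors $R^i\mu_*$ vanish for $i\ge n$, and $R^{n-1}\mu_*$ is right exact. Locally over $S^{(n)}$, the bundle $\mathcal O^{[n]}$ is generated by functions on an affine open subset of $S$. So $\mathcal H^{n-1}(N)$ is locally a quotient of a sum of copies of $R^{n-1}\mu_*(\mathcal P^\vee\otimes\mathcal P)$. This sheaf is zero, because by (2.1) the complex $\mu_*(\mathcal P^\vee\otimes\mathcal P)$ is the direct image of the sheaf $\mathcal D$ under a map finite on its support.

*Hypothesis (3).* By (5.2), the $\mathfrak S_n'$-invariant part of $\mathcal H^{n-2}(N)$ is $R^{n-2}\mu_*(\mathcal P\otimes\mathcal O^{[n]})$. It vanishes by Theorem 2.1(3), since $n\ge3$. The group $\mathfrak S'_n$ acts trivially on $C^n$. So every equivariant map $\mathcal H^{n-2}(N)\to C^n$ is zero.

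*Step 4: conclusion.* Apply Lemma 3.1 and then $\Psi_n$. This extends the isomorphism of Step 2 to an isomorphism $\mathcal O_{\mathcal W}\cong\mathsf B^+(\mathcal O_{X_n})$ everywhere. The two resulting maps $\mathcal O_{S\times X_n}\to\mathcal O_{\mathcal W}$ agree away from $\mu^{-1}(\delta)$. As $\mathcal O_{\mathcal W}$ is flat over $H_n$, they agree everywhere. ∎

Since $\rho$ is flat, the ideal of $\mathcal W$ is $\mathcal I_n\otimes\mathcal O_{X_n}$. Let $\mathrm{pr}$ be the projection forgetting $H_n$. Lemma 4.2 and Proposition 5.2 give
$$\mathsf B\,\Phi_n(F)=\mathsf B\,\mathrm{pr}_*(\mathcal O_{X_n}\otimes F)\cong\mathrm{pr}_*\big(\mathsf B(\mathcal O_{X_n})\otimes F\big)\cong\Phi_n(\mathcal I_n\otimes F).$$
This proves Theorem 4.3. ∎

### 5.2. Proof of Theorem 4.4

The subscheme $\mathcal Z_k$ is Cohen–Macaulay of codimension two. So $\mathcal I_k$ has a resolution $W=[W_1\to W_0]$ by vector bundles on $S\times H_k$, of ranks $r$ and $r+1$. The following is a standard Koszul computation; compare [EGL01, Ne19].

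**Lemma 5.3.** *For $j\ge0$, the tautological map $\pi^*W\to\mathcal L$ induces an isomorphism $\mathrm{Sym}^jW\to\pi_*\mathcal L^j$.*

*Proof.* The variety $H_{k,k+1}$ is the zero scheme of $W_1\to\mathcal O(1)$ on the $\mathbb P^r$-bundle $\mathbb P(W_0)$. It has the expected codimension $r$. So $\mathcal L^j$ has a Koszul resolution with terms $\Lambda^aW_1\otimes\mathcal O(j-a)$, for $0\le a\le r$.

The terms with $a>j$ have zero direct image, since $-r\le j-a<0$. The others have direct image $\Lambda^aW_1\otimes\mathrm{Sym}^{j-a}W_0$. These form the complex $\mathrm{Sym}^jW$, and the identification is induced by evaluation. ∎

Take the $n$-th external tensor power of (2.2) over $H_{k,k+1}$. By flatness, $\pi_+^*\mathcal I_{k+1}^{\boxtimes n}$ is quasi-isomorphic to the complex whose $j$-th term is
$$\bigoplus_{|I|=j}\pi_-^*\mathcal I_k^{\boxtimes([n]\setminus I)}\otimes\mathcal L^j\otimes\mathcal O_{\Delta_I}\otimes\det\mathbb C^I.\tag{5.3}$$
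Compute $\mathsf B(\mathcal I_k^{\boxtimes n})$ using the resolution $W^{\boxtimes n}$. Its $j$-th term is
$$\bigoplus_{|I|=j}W^{\boxtimes([n]\setminus I)}\otimes\mathrm{Sym}^jW_y\otimes\mathcal O_{\Delta_I}\otimes\det\mathbb C^I,\tag{5.4}$$
where $W_y$ is $W$ placed in the variable $y$. These terms are flat over $S\times H_k$, so their pullback along $\pi$ may be taken termwise.

The maps $W\to\mathcal I_k$ and $\pi^*W_y\to\mathcal L$ send the pullback of (5.4) to (5.3). This is an equivariant chain map, because $\pi^*W_y\to\mathcal L$ is the restriction to $\Gamma$ of the composite
$$\pi_-^*W\to\pi_-^*\mathcal I_k\to\mathcal L\otimes\mathcal O_\Gamma.$$
Its adjoint is a morphism $\mathsf B(\mathcal I_k^{\boxtimes n})\to\pi_*\pi_+^*\mathcal I_{k+1}^{\boxtimes n}$ that respects the finite filtrations by $j$. On each subquotient it is an isomorphism, by Lemma 5.3 and the projection formula. Hence it is an isomorphism. ∎

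## 6. Cohomology of Tautological Bundles

### 6.1. The stable range

Write $R\Gamma(S,\mathcal O_S)=\mathbb C\oplus\bar H$, where $\bar H=H^1(\mathcal O_S)[-1]\oplus H^2(\mathcal O_S)[-2]$. For $l\ge1$, the unit $\mathcal O\to\mathcal O^{[l]}$ is split by the normalized trace. Its cokernel $\mathcal V_l$ is a vector bundle of rank $l-1$ on $H_l$.

**Proposition 6.1.** *Let $l\ge1$ and $E=E_1\boxtimes\cdots\boxtimes E_l$. The complex $R\Gamma(H_n,E_1^{\langle n\rangle}\otimes\cdots\otimes E_l^{\langle n\rangle})$ has a finite filtration with subquotients*
$$\mathrm{Sym}^{n-j}\bar H\otimes R\Gamma(X_l,\sigma^*E\otimes\rho^*\Lambda^j\mathcal V_l)[-j],\qquad0\le j\le\min\{n,l-1\}.$$

*Proof.* Cancelling the summand $\mathcal O$ in (1.2) gives a triangle
$$\mathcal V_l[-1]\to\mathcal O^{\langle l\rangle}\to\bar H\otimes\mathcal O_{H_l}.$$
Apply Lemma 3.2 to it, and use Corollary 4.6 with $A=\mathcal O_S$. ∎

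*Proof of Theorem 1.3(1) and (2).* Tensor together the triangles (1.2) for $E_1,\dots,E_k$. This filters the cone of $\mathrm{ev}$, taken at the level of complexes, with subquotients
$$\bigotimes_{a\notin L}R\Gamma(S,E_a)\otimes R\Gamma\Big(H_n,\bigotimes_{a\in L}E_a^{\langle n\rangle}\Big)[l],\qquad\emptyset\ne L\subset[k],\quad l=|L|.$$
By Proposition 6.1, the cone is therefore an iterated extension of complexes
$$\mathrm{Sym}^{n-j}\bar H\otimes C_{L,j}[l-j],\qquad 0\le j<l\le k,\quad j\le n,\tag{6.1}$$
where each $C_{L,j}$ lies in nonnegative degrees.

If $p_g=0$, then $\mathrm{Sym}^m\bar H=\Lambda^mH^1(\mathcal O_S)[-m]$, which vanishes for $m>q$. When $n\ge k+q$, we have $n-j>q$ in every term of (6.1). This proves (1).

In general, $\mathrm{Sym}^m\bar H$ lies in degrees $\ge\max\{m,2m-q\}$. Hence (6.1) lies in degrees at least
$$\max\{n-l,\ 2n-j-l-q\}\ \ge\ \max\{n-k,\ 2(n-k)-q+1\}.$$
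This proves (2). ∎

**Remark 6.2.** Let $p_g=0$ and $n=k+q-1$. Only the term with $l=k$ and $j=k-1$ survives in (6.1). Up to a shift, the cone of $\mathrm{ev}$ is then $R\Gamma(X_k,\sigma^*E\otimes\rho^*\det\mathcal O^{[k]})$. This is nonzero when the $E_a$ are sufficiently ample line bundles. So the bound in Theorem 1.3(1) cannot be lowered.

### 6.2. Rationality

*Proof of Theorem 1.3(3).* Let $U=(H^0(A)\oplus H^2(A))^\vee$, and give its two summands the weights $z$ and $t^2z$. Call a bigraded module over the tensor algebra of $U$ *finite* if it has a finite filtration whose subquotients are finitely generated bigraded $\mathrm{Sym}\,U$-modules. Finite modules are closed under submodules, quotients and extensions. Their Hilbert series have the denominator stated in the theorem.

Choose a word $\epsilon$ of length $k$ in the three letters $\mathcal I,\mathcal O,\mathcal O_{\mathcal Z}$. Let $\mathcal G^\epsilon_n$ be the corresponding tensor product on $S^k\times H_n$. With $E=E_1\boxtimes\cdots\boxtimes E_k$, put
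$$V_n^\epsilon=H^*\big(S^k\times H_n,\ (E\boxtimes A_{(n)})\otimes\mathcal G_n^\epsilon\big)=H^*\big(S^n\times S^k,\ (A^{\boxtimes n}\boxtimes E)\otimes\Phi_n\mathcal G_n^\epsilon\big)^{\mathfrak S_n}.$$
The inclusion in (2.2) induces maps $\pi_+^*\mathcal G^\epsilon_{n+1}\to\pi_-^*\mathcal G^\epsilon_n$. By (2.3) and $\pi_*\mathcal O=\mathcal O$, these give maps
$$\tau:\Phi_{n+1}\mathcal G_{n+1}^\epsilon\to\Phi_n\mathcal G_n^\epsilon\boxtimes\mathcal O_S,$$
and hence maps $V^\epsilon_{n+1}\to V_n^\epsilon\otimes H^*(A)$. Their transposes make $M^\epsilon=\bigoplus_n(V_n^\epsilon)^\vee$ a module over the tensor algebra of $U$. Here the dual of the degree $i$ part of $V_n^\epsilon$ has weight $t^iz^n$.

We claim that every $M^\epsilon$ is finite. The theorem is the case in which all letters are $\mathcal O_{\mathcal Z}$.

The maps $\tau$ are compatible with the sequence $0\to\mathcal I\to\mathcal O\to\mathcal O_{\mathcal Z}\to0$ in each letter. We thus get long exact sequences of modules. By induction on the number of letters $\mathcal O_{\mathcal Z}$, we may assume there are none. A letter $\mathcal O$ only contributes a finite-dimensional factor $H^*(E_a)$. So, allowing $k=0$, we may assume that all letters are $\mathcal I$.

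In that case $\tau$ is $\mathfrak S_k$-equivariant. By Theorem 4.5 and the equivalence $\Phi_k$, it corresponds to a map
$$\mathcal I_k^{\boxtimes(n+1)}\to\mathcal I_k^{\boxtimes n}\boxtimes\mathcal O_S$$
on $S^{n+1}\times H_k$. Both sheaves are torsion-free, and the map is the identity over $\Omega$. Hence it is the natural inclusion.

Under Corollary 4.6, an element of $U$ therefore acts on $\mathrm{Sym}^\bullet A^{\langle k\rangle}$ by contraction along $A^{\langle k\rangle}\to R\Gamma(A)\otimes\mathcal O$, up to a nonzero factor depending only on $n$. Apply the construction of Lemma 3.2 to the triangle
$$A^{[k]}[-1]\to A^{\langle k\rangle}\to R\Gamma(A)\otimes\mathcal O.$$
The contractions preserve the resulting filtration. Its subquotients contribute the cohomology groups
$$H^{*-j}\big(X_k,\sigma^*E\otimes\rho^*\Lambda^jA^{[k]}\big)\otimes\mathrm{Sym}^{\bullet-j}H^*(A),\qquad0\le j\le k,$$
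with $U$ acting on the second factor. Their graded duals are free $\mathrm{Sym}\,U$-modules of finite rank. The long exact sequences of the filtration now show that $M^\epsilon$ is finite. ∎
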